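\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ext}{{\mathrm{ext}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\graph}{graph}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of the entropy formula]{A short proof of the entropy formula and the dimension criterion for Weierstrass-type functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W=\sum_{n\ge0}\lambda^n\cdot g\circ\tau^n$ be a Weierstrass-type function over an expanding interval map $\tau$, and lift a Gibbs measure of $\tau$ to the graph of $W$. Otani showed that the lift, its projections along the strong stable fibres and its conditional measures on these fibres are exact dimensional and obey a Ledrappier--Young formula. This leads to a criterion for the Hausdorff dimension of the graph to be the root of Bowen's equation. We give short proofs of these theorems under the original hypotheses. The main step bounds the means of two likelihood ratios at a single scale and then applies Birkhoff's theorem. It needs no covering theorem, maximal inequality or differentiation of measures. Ledrappier's projection lemma then reduces to counting disjoint tubes through one point.
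\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and preceding results}

Let finitely many points cut $[0,1]$ into open intervals $I_0,\dots,I_{\ell-1}$, and let $\tau:[0,1]\to[0,1]$ map each of them onto $(0,1)$. Let $\lambda:[0,1]\to(0,1)$ and $g:[0,1]\to\R$. We assume that $\tau,\lambda,g$ are $C^{1+\alpha}$ on each $I_i$ for some $\alpha\in(0,1]$, and that $\sup\lambda<1<\inf\lambda\tau'$. This is the uniformly hyperbolic setting of Otani \cite{Otani}. Our object is the graph of
\[
 W(x):=\sum_{n=0}^\infty\lambda^n(x)\,g(\tau^nx),\qquad\text{where}\quad\lambda^n(x):=\prod_{j=0}^{n-1}\lambda(\tau^jx).
\]
With $P$ denoting topological pressure, write $s(\tau,\lambda)$ for the root of
\begin{equation}\label{eq:bowen}
 P\bigl((1-s)\log\tau'+\log\lambda\bigr)=0
\end{equation}
and $\nu_{\tau,\lambda}$ for the corresponding equilibrium measure. For data that are smooth on the circle, Bedford \cite{Bedford} identified $s(\tau,\lambda)$ as the box dimension of the graph, unless $W$ is differentiable. Extending work of Ledrappier \cite{Ledrappier}, Otani proved an entropy formula for all lifted Gibbs measures. From it follows a condition on the strong stable directions under which $s(\tau,\lambda)$ is also the Hausdorff dimension. This note gives a simpler proof of both results.

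Formulas of this kind go back to Ledrappier and Young \cite{LY85}. The hard part is to show that the projected measure is exact dimensional. The established method, used in \cite{FengHu,Otani,BK17,Feng}, writes the mass of a thin strip as a telescoping product. A differentiation theorem makes the factors converge, a maximal inequality dominates their logarithms, and a form of Maker's ergodic theorem sums them. In \cite{Otani} two further arguments follow. One establishes the product structure of the lifted measure. The other proves Ledrappier's projection lemma by an energy estimate and a Vitali covering.

\begin{remark}
For nonlinear triangular systems, B\'ar\'any and K\"aenm\"aki \cite{BK23} obtain a lower bound of Ledrappier--Young type by the established method. Jurga and Lee \cite{JL} treat the opposite domination and take the exact dimensionality of the projection from \cite{FengHu}. Keller \cite{Keller} and Liu \cite{Liu} bound the dimension of the graph from below without an entropy formula, for constant $\tau'$ and $\lambda$ and for Lebesgue measure. For constant $\tau'$ and $\lambda$ the dimension of the graph is now known in great generality, see \cite{BBR,Shen,RenShen,LPTX,Liu}.
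\end{remark}

\subsection{Main results}

The three theorems below are Theorems 1--3 of \cite{Otani}. The objects in them are constructed in Section \ref{sec:pre}. Each past $\xi$ determines a foliation of $[0,1]\times\R$ by strong stable fibres. The fibre through $(x,W(x))$ has slope $\Theta(\xi,x)$ at that point and meets the vertical axis at height $q_\xi(x)$.

For a Gibbs measure $\nu$, let $\mu$ be its image under $x\mapsto(x,W(x))$. Let $\nu^\ext$ be the natural extension of $\nu$, which is a law for the pair $(\xi,x)$, and let $\nu^-$ be the law of $\xi$. Let $\mu_{(\xi,z)}$ be the conditional measure of $\mu$ on the $\xi$-fibre through $(0,z)$. Finally, let $h_\nu$ be the entropy of $\nu$ and put
\[
 \chi_\tau:=\int\log\tau'\,d\nu,\qquad\chi_\lambda:=-\int\log\lambda\,d\nu,\qquad\text{so that}\quad0<\chi_\lambda<\chi_\tau .
\]

\begin{theorem}[Dimension and entropy formula]\label{thm:formula}
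For every Gibbs measure $\nu$ there are constants $\gamma_1,\gamma_2\in[0,1]$ such that, for $\nu^\ext$-a.a.\ $(\xi,x)$, the measures $\mu_{(\xi,q_\xi(x))}$ and $\nu\circ q_\xi^{-1}$ are exact dimensional with dimensions $\gamma_1$ and $\gamma_2$, respectively. The measure $\mu$ is exact dimensional as well, and
\[
 \dim_H(\mu)=\gamma_1+\gamma_2,\qquad h_\nu=\gamma_1\chi_\tau+\gamma_2\chi_\lambda .
\]
\end{theorem}

\begin{remark}
The proof, in Section \ref{sec:LY}, asks how well the first $n$ digits of $x$ can be predicted from the fibre through $(x,W(x))$. If the fibre is known exactly, the cost is a Birkhoff sum. Knowing it only to precision $\lambda^n(x)$ cannot be much better. Nor is it much worse, because the optimal predictor of one digit may be replaced by a Lipschitz one, whose $n$-fold product is insensitive to errors of this size. This single estimate gives the mass $r^{t\gamma_1+\gamma_2+o(1)}$ for a tube of length $r^t$ and width $r$. The case $t=0$ is the dimension of the projection, $t=1$ is the dimension of $\mu$, and intermediate values of $t$ give Ledrappier's lemma.
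\end{remark}

\begin{remark}
The comparison of predictors is modelled on the sandwich proof of the Shannon--McMillan--Breiman theorem by Algoet and Cover \cite{AC}. Lipschitz dependence on the fibre takes the place of their finite memory. The foliation and the conditional entropy along it are those of \cite{LY85,Ledrappier,Otani}. Treating a ball as the part of a strip over a cylinder is also done in \cite{Keller,JL}. Our contribution is the sandwich for strips (Propositions \ref{prop:smooth} and \ref{prop:sandwich}) and the derivation of all three theorems from it. We quote only textbook facts from ergodic theory and dimension theory.
\end{remark}

\begin{theorem}\label{thm:measure}
Let $\nu$ be a Gibbs measure such that, for $\nu$-a.a.\ $x$, the law of $\Theta(\cdot,x)$ under $\nu^-$ has Hausdorff dimension $1$. Then
\[
 \dim_H(\mu)=\min\left\{1+\frac{h_\nu-\chi_\lambda}{\chi_\tau},\ \frac{h_\nu}{\chi_\lambda}\right\}.
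\]
Moreover, the following are equivalent: the first entry attains the minimum; $\dim_H(\mu)\ge1$; $h_\nu\ge\chi_\lambda$.
\end{theorem}

\begin{proof}
The second entry equals $1+(h_\nu-\chi_\lambda)/\chi_\lambda$, so the first attains the minimum exactly when $h_\nu\ge\chi_\lambda$. If $\gamma_2=1$, Theorem \ref{thm:formula} gives $h_\nu\ge\chi_\lambda$ and $\dim_H(\mu)=1+(h_\nu-\chi_\lambda)/\chi_\tau\ge1$. If $\gamma_2<1$, Lemma \ref{lem:L} and the hypothesis force $\gamma_1=0$. Then $\dim_H(\mu)=\gamma_2=h_\nu/\chi_\lambda<1$.
\end{proof}

\begin{theorem}\label{thm:graph}
If $\nu_{\tau,\lambda}$ satisfies the hypothesis of Theorem \ref{thm:measure}, then
\[
 \dim_H(\graph W)=\dim_B(\graph W)=s(\tau,\lambda).
\]
\end{theorem}

\begin{proof}
Write $s=s(\tau,\lambda)$ and $\nu=\nu_{\tau,\lambda}$. The upper bound comes from the usual Moran cover. For small $r$, consider the maximal cylinders $I_w$ of length at most $r$. They are disjoint, their closures cover $[0,1]$, and $|I_w|\asymp r$. Let $\lambda_w$ be the value of $\lambda^{|w|}$ at some point of $I_w$. By \eqref{eq:distortion} and Proposition \ref{prop:invariance}(c), the graph over $\overline{I_w}$ is covered by $C\lambda_w/r$ squares of side $r$. The Gibbs property gives $\nu(I_w)\asymp r^{s-1}\lambda_w$, so $Cr^{-s}$ squares suffice in total. Hence $1\le\overline{\dim}_B(\graph W)\le s$.

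Since $\nu$ is the equilibrium measure for \eqref{eq:bowen}, we have $h_\nu=(s-1)\chi_\tau+\chi_\lambda\ge\chi_\lambda$. Theorem \ref{thm:measure} gives $\dim_H(\mu)=s$, and so $\dim_H(\graph W)\ge s$.
\end{proof}

\begin{remark}
Lemma \ref{lem:L} allows a weaker hypothesis in Theorems \ref{thm:measure} and \ref{thm:graph}. It suffices that, for a set of $x$ of positive measure, the law of $\Theta(\cdot,x)$ is not carried by a Borel set of packing dimension less than $1$. Checking the hypothesis for particular families, as in \cite[Section 5]{Otani}, is a separate problem that we do not revisit.
\end{remark}

\section{Preliminaries}\label{sec:pre}

We use the following notation.
\begin{itemize}
\item Let $\A:=\{0,\dots,\ell-1\}$, and let $\rho_i:[0,1]\to\overline{I_i}$, $i\in\A$, be the inverse branches of $\tau$. Compositions such as $\lambda\circ\rho_i$ are extended from $(0,1)$ to $[0,1]$ by continuity.
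\item For $w\in\A^n$ let $I_w:=\rho_{w_1}\circ\dots\circ\rho_{w_n}((0,1))$ be its cylinder, $|w|:=n$ its length and $\bar w$ its reversal.
\item Let $\I$ be $[0,1]$ without the countably many end points of cylinders.
\item For $x\in I_w$, $w\in\A^n$, let $[x]_n:=w$, $I_n(x):=I_w$ and $k(x):=w_1$.
\item Let $B_r(\cdot)$ denote a closed ball.
\item Let $C$ denote constants that depend only on $\tau,\lambda,g,\nu$. We write $a\asymp b$ for $C^{-1}b\le a\le Cb$.
\end{itemize}
Bounded distortion and $\lambda\tau'>1$ give
\begin{equation}\label{eq:distortion}
 |I_w|\asymp1/(\tau^n)'(x)\le\lambda^n(x)\qquad(w\in\A^n,\ x\in I_w).
\end{equation}

\subsection{The dynamical system and its strong stable fibres}

Define
\[
 T(\xi,x):=(\rho_{k(x)}\xi,\tau x),\qquad F(\xi,x,y):=\bigl(\tau\xi,\,u,\,\lambda(u)y+g(u)\bigr)\quad\text{with }u=\rho_{k(\xi)}x .
\]
The map $T$ is a bijection of $\I^2$, and $F$ is a skew product over its inverse, the baker map. For $(\xi,x,y)\in\I\times[0,1]\times\R$ write $(\xi_n,x_n,y_n):=F^n(\xi,x,y)$. With $\gamma:=1/(\lambda\tau')$, the strong stable slope is
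\[
 X_3(\xi,x,y):=-\sum_{n=1}^\infty\gamma(x_1)\cdots\gamma(x_n)\bigl(\lambda'(x_n)y_{n-1}+g'(x_n)\bigr).
\]
Splitting off the first term shows that
\begin{equation}\label{eq:slope}
 X_3\circ F(\xi,x,y)=(\lambda\tau')(x_1)\,X_3(\xi,x,y)+\lambda'(x_1)y+g'(x_1).
\end{equation}

Each $y_n$ is affine in $y$, so $X_3=a_\xi(x)y+b_\xi(x)$. The functions $a_\xi,b_\xi$ are bounded in $C^\alpha[0,1]$, uniformly in $\xi$. Indeed, fix $\xi$ and $y\in\{0,1\}$. Each $x_n$ is a $1$-Lipschitz function of $x$. The recursion $y_n=\lambda(x_n)y_{n-1}+g(x_n)$ and $\sup\lambda<1$ show that the $y_n$ are uniformly bounded and uniformly Lipschitz in $x$. Hence the $n$-th term of the series has $C^\alpha$ norm at most $Cn(\sup\gamma)^n$.

The \emph{strong stable fibre} with label $(\xi,z)\in Y:=\I\times\R$ is the graph of the solution $L_{(\xi,z)}$ of the linear equation $L'(v)=X_3(\xi,v,L(v))$ with $L(0)=z$. Explicitly,
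\[
 L_{(\xi,z)}(v)=c_\xi(v)\left(z+\int_0^v\frac{b_\xi}{c_\xi}\right),\qquad c_\xi(v):=\exp\int_0^va_\xi\ \asymp1 .
\]
Let $q_\xi(x)$ be the unique $z$ with $L_{(\xi,z)}(x)=W(x)$, and put
\[
 q(\xi,x):=(\xi,q_\xi(x)),\qquad\Theta(\xi,x):=X_3(\xi,x,W(x)).
\]
Both maps are bounded and Borel measurable, because $W$ is.

\begin{proposition}
Uniformly in $\xi\in\I$ and $x,v\in[0,1]$,
\begin{equation}\label{eq:taylor}
 W(v)-W(x)=\Theta(\xi,x)(v-x)+c_\xi(v)\bigl(q_\xi(v)-q_\xi(x)\bigr)+O(|v-x|^{1+\alpha}).
\end{equation}
\end{proposition}

\begin{proof}
The function $L=L_{q(\xi,x)}$ has $C^{1+\alpha}$ norm at most $C$. It satisfies $L(x)=W(x)$, $L'(x)=\Theta(\xi,x)$ and $W(v)-L(v)=c_\xi(v)(q_\xi(v)-q_\xi(x))$.
\end{proof}

\begin{proposition}\label{prop:invariance}
There are measurable maps $S_i:Y\to Y$ of the form $S_i(\xi,z)=(\rho_i\xi,z')$, with $z\mapsto z'$ an affine bijection for each $\xi$, and a constant $C_0\ge1$ with the following properties. Put $S_w:=S_{w_n}\circ\dots\circ S_{w_1}$ for $w\in\A^n$. Then for $\xi\in\I$, $x,v\in I_w$ and $z,\tilde z\in\R$:
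\begin{enumerate}
\item[(a)] $q(T^n(\xi,x))=S_w(q(\xi,x))$;
\item[(b)] $|S_w(\xi,z)-S_w(\xi,\tilde z)|\asymp|z-\tilde z|/\lambda^n(x)$;
\item[(c)] $|q_\xi(v)-q_\xi(x)|\le C_0\lambda^n(x)$ and $|W(v)-W(x)|\le C_0\lambda^n(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:slope}, the function $u\mapsto\lambda(u)L_{(\rho_i\xi,z')}(\tau u)+g(u)$ solves the equation of the $\xi$-fibres on $I_i$. So it equals some $L_{(\xi,z)}$ there. Evaluation at one point of $I_i$ shows that $z$ and $z'$ are related by an affine bijection, measurable in $\xi$. This defines $S_i$. Subtracting $W=\lambda\cdot W\circ\tau+g$ and iterating, we get
\[
 L_{(\xi,z)}(x)-W(x)=\lambda^n(x)\bigl(L_{S_w(\xi,z)}(\tau^nx)-W(\tau^nx)\bigr)\qquad(x\in I_w).
\]
Taking $z=q_\xi(x)$ gives (a). Subtracting the identities for $z$ and $\tilde z$ gives (b). Since $q$ is bounded, (a) and (b) give the first bound in (c). The second then follows from \eqref{eq:taylor} and \eqref{eq:distortion}.
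\end{proof}

\subsection{Gibbs measures}

A \emph{Gibbs measure} is a non-atomic\footnote{If end points are assigned to the cylinders, as in \cite{Otani}, the absence of atoms follows from the Gibbs estimate.} $\tau$-invariant probability $\nu$ such that, for some $\phi$ that is H\"older continuous on each $I_i$,
\[
 \nu(I_w)\asymp\exp\Bigl(\sum_{j<n}\phi(\tau^jx)-nP(\phi)\Bigr)\qquad(w\in\A^n,\ x\in I_w).
\]
Such a measure is ergodic, and the equilibrium measure of every such $\phi$ is a Gibbs measure for $\phi$ \cite[Chapter 1]{Bowen}. From now on we fix a Gibbs measure $\nu$. Its natural extension $\nu^\ext$ is the $T$-invariant probability on $\I^2$ with second marginal $\nu$. It is ergodic, and $\nu^-$ is its first marginal.

\begin{proposition}
The measures $\nu^\ext$ and $\nu^-\otimes\nu$ have the same null sets.
\end{proposition}

\begin{proof}
Within $\I^2$, the map $T^{|u|}$ sends $\I\times I_{uw}$ onto $I_{\bar u}\times I_w$. Therefore
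\[
 \nu^\ext(I_{\bar u}\times I_w)=\nu(I_{uw})\asymp\nu(I_u)\nu(I_w)=\nu^-(I_{\bar u})\nu(I_w).
\]
By the monotone class theorem, the comparison extends to all Borel sets.
\end{proof}

Thus ``for a.a.\ $(\xi,x)$'' may refer to either measure.

\begin{proposition}\label{prop:typical}
For $\nu$-a.a.\ $x$ we have $\nu(I_n(x))=e^{-nh_\nu+o(n)}$ and $\lambda^n(x)=e^{-n\chi_\lambda+o(n)}$, and for small $r$ there are integers $n_\pm(r)$ with
\begin{equation}\label{eq:balls}
 I_{n_+(r)}(x)\subseteq B_r(x)\subseteq I_{n_-(r)}(x),\qquad\lim_{r\to0}\frac{n_\pm(r)}{\log(1/r)}=\frac1{\chi_\tau}.
\end{equation}
\end{proposition}

\begin{proof}
The Shannon--McMillan--Breiman theorem and Birkhoff's theorem give the first two claims, and also $|I_n(x)|=e^{-n\chi_\tau+o(n)}$. For \eqref{eq:balls} it remains to show that $\dist(x,\partial I_n(x))$ decays at the same rate. Put $f:=-\log\dist(\cdot,\{0,1\})$. By \eqref{eq:distortion},
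\[
 \dist(x,\partial I_n(x))\asymp|I_n(x)|\,e^{-f(\tau^nx)}.
\]
Since $f\circ\tau-f\ge-\log\sup\tau'$, Birkhoff's theorem shows that $f(\tau^nx)/n$ has a limit in $[0,\infty]$ almost everywhere. By Poincar\'e recurrence the limit is $0$.
\end{proof}

Let $\nu_{(\xi,z)}$ be the conditional law of $x$ given $q=(\xi,z)$, under $\nu^-\otimes\nu$. For $\nu^-$-a.a.\ $\xi$ these measures form the disintegration of $\nu$ over $q_\xi$. The measure $\mu_{(\xi,z)}$ is the image of $\nu_{(\xi,z)}$ under $v\mapsto(v,L_{(\xi,z)}(v))$. Disintegrations are unique almost everywhere, so Theorem \ref{thm:formula} does not depend on the version chosen.

\subsection{Dimension of measures}

A probability $m$ on a Euclidean space is \emph{exact dimensional} with $\dim_H(m)=d$ if $m(B_r(y))=r^{d+o(1)}$ as $r\to0$ for $m$-a.a.\ $y$. In that case every Borel set of positive measure has Hausdorff dimension at least $d$. A countable union of sets of upper box dimension at most $d$ has packing dimension, and hence Hausdorff dimension, at most $d$. See \cite[Chapters 2 and 10]{Falconer}. For a monotone function of $r$, an estimate $r^{d+o(1)}$ need only be checked along a sequence $r_n\searrow0$ with $\log r_{n+1}/\log r_n\to1$.

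\subsection{Three elementary inequalities}

All three are well known. The first two underlie the argument of \cite{AC}.

\begin{lemma}\label{lem:sum}
Let $f_{n,N}\ge0$, $n,N\ge1$, be random variables with mean at most $2$. Almost surely there is $K<\infty$ such that $f_{n,N}\le Kn^2N^2$ for all $n,N$.
\end{lemma}

\begin{proof}
The sum $K:=\sum_{n,N}f_{n,N}/(nN)^2$ has finite mean.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $Z$ and $\omega$ be random variables, $\omega$ taking finitely many values, and let $p_w(Z)$ be the conditional probability of $\{\omega=w\}$ given $Z$. If $\pi_w\ge0$ are measurable functions with $\sum_w\pi_w\le1$, then $\pi_\omega(Z)/p_\omega(Z)$ has mean at most $1$.
\end{lemma}

\begin{proof}
Its conditional mean given $Z$ is the sum of $\pi_w(Z)$ over those $w$ with $p_w(Z)>0$.
\end{proof}

\begin{lemma}\label{lem:scale}
For finite Borel measures $m,\tilde m$ on $\R$ and $r>0$,
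\[
 \int\frac{\tilde m(B_r(z))}{m(B_r(z))}\,dm(z)\le2\,\tilde m(\R).
\]
\end{lemma}

\begin{proof}
The denominator is positive on the support of $m$. By Fubini's theorem the integral equals $\int\int_{B_r(y)}m(B_r(z))^{-1}\,dm(z)\,d\tilde m(y)$. If $H$ is either half of $B_r(y)$, then $H\subseteq B_r(z)$ for all $z\in H$. So each half contributes at most $1$ to the inner integral.
\end{proof}

\section{Ledrappier--Young theory}\label{sec:LY}

This section proves Theorem \ref{thm:formula}. We need some more notation.
\begin{itemize}
\item Let $p_w:Y\to[0,1]$ be such that $p_w\circ q$ is the conditional probability of $\{x\in I_w\}$ given $q$, under $\nu^\ext$. We choose versions with $\sum_{w\in\A^n}p_w=1$ everywhere.
\item Let $J(\xi,x):=-\log p_{k(x)}(q(\xi,x))$ and $h^{ss}:=\int J\,d\nu^\ext\in[0,\log\ell]$. This is the conditional entropy of the first digit given the fibre.
\item Let $\gamma_1:=h^{ss}/\chi_\tau$ and $\gamma_2:=(h_\nu-h^{ss})/\chi_\lambda$.
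\item Let $m_\xi:=\nu\circ q_\xi^{-1}$ and $m_{\xi,w}:=(\nu|_{I_w})\circ q_\xi^{-1}$, so that $\sum_{w\in\A^n}m_{\xi,w}=m_\xi$.
\end{itemize}

\subsection{Conditioning on a fibre}

\begin{proposition}\label{prop:fibre}
For a.a.\ $(\xi,x)$, both $p_{[x]_n}(q(\xi,x))$ and $\nu_{q(\xi,x)}(I_n(x))$ are $e^{-nh^{ss}+o(n)}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:invariance}(a), the pair $(q,[x]_j)$ determines $q\circ T^j$. Conversely, the first coordinate of $q\circ T^j$ lies in $I_{\bar w}$ for $w=[x]_j$. This reveals $w$, and inverting $S_w$ recovers $q$. So $(q,[x]_j)$ and $q\circ T^j$ generate the same $\sigma$-algebra. By the invariance of $\nu^\ext$, the conditional probability of the next digit $k(\tau^jx)$ given $(q,[x]_j)$ is therefore $e^{-J\circ T^j}$. Multiplying over $j<n$ gives
\[
 -\log p_{[x]_n}(q)=\sum_{j<n}J\circ T^j\qquad\text{almost everywhere},
\]
and Birkhoff's theorem proves the first claim.

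By Lemma \ref{lem:ratio}, the quotient $\nu_q(I_n(x))/p_{[x]_n}(q)$ has mean at most $1$ under $\nu^\ext$, and its reciprocal has mean at most $1$ under $\nu^-\otimes\nu$. By Lemma \ref{lem:sum}, both are $O(n^2)$ almost everywhere.
\end{proof}

\subsection{Conditioning on a strip}

The functions $p_w$ are merely measurable. At a small cost in entropy, they can be replaced by functions of bounded distortion.

\begin{proposition}\label{prop:smooth}
For every $\varepsilon>0$ there are measurable functions $\tilde p_w:Y\to(0,1]$ and a constant $\kappa>0$ such that:
\begin{enumerate}
\item[(a)] $\sum_{w\in\A^n}\tilde p_w=1$ for every $n$;
\item[(b)] $\lim_n-\frac1n\log\tilde p_{[x]_n}(q(\xi,x))<h^{ss}+\varepsilon$ for a.a.\ $(\xi,x)$;
\item[(c)] $\tilde p_{[x]_n}(\xi,\tilde z)\ge\kappa\,\tilde p_{[x]_n}(\xi,z)$ whenever $(\xi,x)\in\I^2$ and $|z-\tilde z|\le eC_0\lambda^n(x)$.
\end{enumerate}
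\end{proposition}

\begin{proof}
Bounded Lipschitz functions are dense in $L^1(\nu^\ext\circ q^{-1})$. So each $p_i$, $i\in\A$, is the almost everywhere limit of a sequence of Lipschitz functions $u_i:Y\to[0,1]$. Put
\[
 \tilde p_i:=\frac{u_i+\varepsilon/\ell}{\sum_{l\in\A}u_l+\varepsilon},\qquad\tilde J(\xi,x):=-\log\tilde p_{k(x)}(q(\xi,x)).
\]
Then $\sum_i\tilde p_i=1$, and each $\log\tilde p_i$ is Lipschitz. By bounded convergence, $\int\tilde J\,d\nu^\ext$ tends along the sequence to a limit that is at most $h^{ss}+\log(1+\varepsilon)$. Fix the $u_i$ so that $\int\tilde J\,d\nu^\ext<h^{ss}+\varepsilon$, and define
\[
 \tilde p_w:=\prod_{j=0}^{n-1}\tilde p_{w_{j+1}}\circ S_{w_1\dots w_j}\qquad(w\in\A^n),
\]
where the empty word acts as the identity.

Summing over $w_n$, then over $w_{n-1}$, and so on, gives (a). By Proposition \ref{prop:invariance}(a) we have $-\log\tilde p_{[x]_n}(q)=\sum_{j<n}\tilde J\circ T^j$, so Birkhoff's theorem gives (b). Finally, let $\Lambda$ be a Lipschitz constant for all $\log\tilde p_i$. In the situation of (c), Proposition \ref{prop:invariance}(b) yields
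\[
 \left|\log\frac{\tilde p_{[x]_n}(\xi,\tilde z)}{\tilde p_{[x]_n}(\xi,z)}\right|\le C\Lambda\sum_{j<n}\frac{\lambda^n(x)}{\lambda^j(x)}\le\frac{C\Lambda}{1-\sup\lambda}.\qedhere
\]
\end{proof}

Consider now the strip of width $r$ around the fibre through $(x,W(x))$. The proportion of its mass that lies over $I_n(x)$ is
\[
 d_{n,r}(\xi,x):=\frac{m_{\xi,[x]_n}(B_r(q_\xi(x)))}{m_\xi(B_r(q_\xi(x)))}.
\]
Numerator and denominator are positive almost everywhere. The next statement is the main step.

\begin{proposition}\label{prop:sandwich}
For a.a.\ $(\xi,x)$ and every $\varepsilon>0$ there is $K'<\infty$ such that
\[
 \bigl|\log d_{n,e^{-N}}(\xi,x)+nh^{ss}\bigr|\le\varepsilon n+2\log N+K'
\]
for all integers $n,N\ge1$ with $e^{-N}\le eC_0\lambda^n(x)$.
\end{proposition}

\begin{proof}
Countably many $\varepsilon$ suffice, so fix one. Take $\tilde p_w$ from Proposition \ref{prop:smooth}, and let $\tilde m_{\xi,w}$ be the measure with density $\tilde p_w(\xi,\cdot)$ with respect to $m_\xi$. With $z=q_\xi(x)$ and $r=e^{-N}$, define
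\[
 f_{n,N}(\xi,x):=\frac{d_{n,r}(\xi,x)}{p_{[x]_n}(\xi,z)},\qquad\tilde f_{n,N}(\xi,x):=\frac{\tilde m_{\xi,[x]_n}(B_r(z))}{m_{\xi,[x]_n}(B_r(z))}.
\]
Lemma \ref{lem:ratio}, with $\pi_w(\xi,y)=m_{\xi,w}(B_r(y))/m_\xi(B_r(y))$ and $0/0:=0$, gives $\int f_{n,N}\,d\nu^\ext\le1$. Lemma \ref{lem:scale} and Proposition \ref{prop:smooth}(a) give, for every $\xi$,
\[
 \int\tilde f_{n,N}(\xi,x)\,d\nu(x)=\sum_{w\in\A^n}\int\frac{\tilde m_{\xi,w}(B_r(y))}{m_{\xi,w}(B_r(y))}\,dm_{\xi,w}(y)\le2\sum_{w\in\A^n}\tilde m_{\xi,w}(\R)=2 .
\]
Apply Lemma \ref{lem:sum} under $\nu^\ext$ and under $\nu^-\otimes\nu$, respectively. For a.a.\ $(\xi,x)$ we obtain $K<\infty$ with $f_{n,N},\tilde f_{n,N}\le Kn^2N^2$ for all $n,N$.

If $r\le eC_0\lambda^n(x)$, then $\tilde m_{\xi,[x]_n}(B_r(z))\ge\kappa\,\tilde p_{[x]_n}(\xi,z)\,m_\xi(B_r(z))$ by Proposition \ref{prop:smooth}(c). Hence
\[
 \frac{\kappa}{Kn^2N^2}\,\tilde p_{[x]_n}(\xi,z)\ \le\ d_{n,r}(\xi,x)\ \le\ Kn^2N^2\,p_{[x]_n}(\xi,z).
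\]
Now use Proposition \ref{prop:smooth}(b) on the left and Proposition \ref{prop:fibre} on the right.
\end{proof}

\subsection{Dimension and entropy formula}

The part of the graph in the tube of length $R$ and width $r$ along the $\xi$-fibre through $(x,W(x))$ is parametrised by
\[
 V_{\xi,x}(R,r):=\{v\in[0,1]:\ |v-x|\le R,\ |q_\xi(v)-q_\xi(x)|\le r\}.
\]

\begin{lemma}[Mass of tubes]\label{lem:tube}
For a.a.\ $(\xi,x)$ and every $t\in[0,1]$,
\begin{equation}\label{eq:tube}
 \nu\bigl(V_{\xi,x}(r^t,r)\bigr)=r^{t\gamma_1+\gamma_2+o(1)}\qquad(r\to0).
\end{equation}
\end{lemma}

\begin{proof}
Fix $(\xi,x)$ as in Propositions \ref{prop:typical} and \ref{prop:sandwich}, and put $z=q_\xi(x)$.

For $t=0$ the left side is $m_\xi(B_r(z))$. For large $n$ choose the integer $N_n\ge1$ so that $r_n:=e^{-N_n}$ satisfies $C_0\lambda^n(x)\le r_n<eC_0\lambda^n(x)$. Then $N_n/n\to\chi_\lambda$. By Proposition \ref{prop:invariance}(c), $q_\xi$ maps all of $I_n(x)$ into $B_{r_n}(z)$. Hence
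\[
 m_\xi(B_{r_n}(z))=\frac{\nu(I_n(x))}{d_{n,r_n}(\xi,x)}=e^{-n(h_\nu-h^{ss})+o(n)}=r_n^{\gamma_2+o(1)}.
\]
Monotonicity in $r$ gives \eqref{eq:tube} for $t=0$.

For $t>0$ let $r=e^{-N}$, and let $n$ be either of the integers $n_\pm(r^t)$ from \eqref{eq:balls}. Then $n/N\to t/\chi_\tau$. Since $t\chi_\lambda<\chi_\tau$, we have $r\le\lambda^n(x)$ for large $N$. Proposition \ref{prop:sandwich} and the case $t=0$ give
\[
 m_{\xi,[x]_n}(B_r(z))=d_{n,r}(\xi,x)\,m_\xi(B_r(z))=r^{t\gamma_1+\gamma_2+o(1)}.
\]
By \eqref{eq:balls}, $\nu(V_{\xi,x}(r^t,r))$ lies between the values of the left side for the two choices of $n$. Monotonicity in $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The identity $h_\nu=\gamma_1\chi_\tau+\gamma_2\chi_\lambda$ holds by the definition of $\gamma_1$ and $\gamma_2$. It remains to identify the three dimensions.

By \eqref{eq:tube} with $t=0$ and Fubini's theorem, $m_\xi$ is exact dimensional with dimension $\gamma_2$ for $\nu^-$-a.a.\ $\xi$.

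By Proposition \ref{prop:fibre} and \eqref{eq:balls}, $\nu_{q(\xi,x)}(B_r(x))=r^{\gamma_1+o(1)}$ for a.a.\ $(\xi,x)$. Disintegrating $\nu^-\otimes\nu$ over $q$, we see that for almost every label $(\xi,z)$ we have $\nu_{(\xi,z)}(B_r(v))=r^{\gamma_1+o(1)}$ for $\nu_{(\xi,z)}$-a.a.\ $v$. So $\nu_{(\xi,z)}$ and its bi-Lipschitz image $\mu_{(\xi,z)}$ are exact dimensional with dimension $\gamma_1$. As dimensions of measures on the line, $\gamma_1$ and $\gamma_2$ lie in $[0,1]$.

Finally, \eqref{eq:taylor} shows that the distance from $(v,W(v))$ to $(x,W(x))$ is comparable to the larger of $|v-x|$ and $|q_\xi(v)-q_\xi(x)|$. So \eqref{eq:tube} with $t=1$ gives
\begin{equation}\label{eq:mu}
 \mu\bigl(B_r(x,W(x))\bigr)=r^{\gamma_1+\gamma_2+o(1)}
\end{equation}
for $\nu$-a.a.\ $x$.
\end{proof}

\section{Ledrappier's lemma}\label{sec:L}

The use of tubes of length $r^t$ and width $r$, which are short enough to be almost straight, comes from \cite{LY88,Ledrappier} and \cite[Section 4]{Otani}. The underlying geometry is that of Marstrand \cite{Marstrand}. Since Lemma \ref{lem:tube} already gives the mass of these tubes, we only have to count how many of them fit around one point. The count resembles the bush argument for the Kakeya problem \cite{Bourgain}.

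\begin{lemma}\label{lem:L}
If $\gamma_1>0$, then for $\nu$-a.a.\ $x$ the law of $\Theta(\cdot,x)$ under $\nu^-$ is carried by a Borel set whose packing dimension, and hence Hausdorff dimension, is at most $\gamma_2$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\nu$-almost every $x$ satisfies \eqref{eq:mu} and satisfies \eqref{eq:tube} for $\nu^-$-a.a.\ $\xi$. Fix such an $x$. Let $t:=1/(1+\alpha)$ and $0<\varepsilon<1-t$. For $r<1$, remove the middle of each tube:
\[
 U_\xi(r):=V_{\xi,x}(r^t,r)\setminus V_{\xi,x}(r^{t+\varepsilon},r).
\]
Since $\gamma_1>0$, \eqref{eq:tube} shows that the removed part carries a vanishing proportion of the mass. Hence $\nu(U_\xi(r))=r^{t\gamma_1+\gamma_2+o(1)}$ for $\nu^-$-a.a.\ $\xi$. For each of these $\xi$, the slope $\Theta(\xi,x)$ belongs to one of the sets
\[
 E_j:=\bigl\{\Theta(\xi,x):\ \xi\in\I,\ \nu(U_\xi(r))\ge r^{t\gamma_1+\gamma_2+\varepsilon}\text{ for all }r<1/j\bigr\},\qquad j\ge1 .
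\]

If $v\in U_\xi(r)$, then $|v-x|>r^{t+\varepsilon}$ and $|v-x|^{1+\alpha}\le r$. So \eqref{eq:taylor} gives a constant $C_1$, independent of $\xi$ and $r$, with
\[
 \left|\frac{W(v)-W(x)}{v-x}-\Theta(\xi,x)\right|\le C_1r^{1-t-\varepsilon}\qquad\text{and}\qquad(v,W(v))\in B_{C_1r^t}(x,W(x)).
\]
Let $r<1/j$, and take $M$ points of $E_j$ with mutual distances greater than $2C_1r^{1-t-\varepsilon}$. Choose for each of them a $\xi$ as in the definition of $E_j$. The difference quotient above does not involve $\xi$, so the $M$ sets $U_\xi(r)$ are disjoint. By \eqref{eq:mu},
\[
 M\,r^{t\gamma_1+\gamma_2+\varepsilon}\le\mu\bigl(B_{C_1r^t}(x,W(x))\bigr)=r^{t\gamma_1+t\gamma_2+o(1)}.
\]
Thus $M\le r^{-(1-t)\gamma_2-\varepsilon+o(1)}$, which means that
\[
 \overline{\dim}_B\bigl(\overline{E_j}\bigr)=\overline{\dim}_B(E_j)\le\frac{(1-t)\gamma_2+\varepsilon}{1-t-\varepsilon}.
\]
The Borel set $\bigcup_j\overline{E_j}$ carries the law of $\Theta(\cdot,x)$, and its packing dimension obeys the same bound. Intersecting these sets along a sequence $\varepsilon\to0$ proves the lemma.
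\end{proof}

\end{document}
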